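\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\mathrm{i}}
\title[An elementary proof of the Felder--Veselov formula]
{Polynomial solutions of the Knizhnik--Zamolodchikov equations:
an elementary proof of the Felder--Veselov formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Felder and Veselov expressed the solutions of the
Knizhnik--Zamolodchikov (KZ) equation for an irreducible
representation of $S_N$ and a positive integer parameter as iterated
residues. We give a short proof of their theorem which uses neither
Matsuo's integral formulae nor prior knowledge of the solution space.
The integration variables are arranged in chains, and the KZ equation
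follows by exchanging the tails of two chains. A degree count places
the solutions in the right representation, and a triangular limit
shows that they form a basis.
\end{abstract}

\maketitle

\section{Introduction}

A representation of a finite Coxeter group, together with an invariant
multiplicity function on the roots, determines a
\emph{Knizhnik--Zamolodchikov equation}. For positive integer
multiplicities its solutions are polynomials \cite{O,FV03}, which play
a role in the theory of $m$-harmonic polynomials \cite{FeiV}. For the
symmetric group $S_N$, with transpositions $s_{ij}$, the equation is
\begin{equation}\label{KZ}
\partial_i\psi=m\sum_{j\ne i}\frac{s_{ij}+1}{z_i-z_j}\,\psi,
\qquad i=1,\dots,N.
\end{equation}
Felder and Veselov \cite{FV} solved it by an explicit integral formula,
for every irreducible representation and every positive integer $m$.
The purpose of this note is to prove their theorem directly.

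We first recall the construction. Fix a Young diagram $\lambda$ with
$N$ boxes and row lengths $\lambda_1\ge\dots\ge\lambda_n>0$, and write
$r(b)$ for the row of a box $b$. A \emph{numbering} is a bijection
$T\colon\lambda\to\{1,\dots,N\}$. The numberings that increase along
rows and down columns form the set $\mathcal T(\lambda)$ of
\emph{standard tableaux}. The irreducible representation $W^\lambda$
has a basis $v_T$, $T\in\mathcal T(\lambda)$, dual to the standard
tabloids. It is defined in Section~\ref{s-SW}, where we also correct a
slip in its description in \cite{FV}.

The variables are divided into levels
\[
X_0=\{z_1,\dots,z_N\},\qquad
X_s=\{t^b_s: b\in\lambda,\ r(b)>s\},\quad 1\le s\le n-1.
\]
There are $d=\sum_r(r-1)\lambda_r$ variables $t^b_s$, and $dt$ is the
exterior product of their differentials in some fixed order. Put
\[
\Phi=\prod_{s=0}^{n-1}\ \prod_{\{x,y\}\subset X_s}(x-y)^2\
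\prod_{s=1}^{n-1}\ \prod_{x\in X_s,\ y\in X_{s-1}}(x-y)^{-1},
\]
where $\{x,y\}$ runs over unordered pairs of distinct variables. For a
numbering $T$ set $t^b_0=z_{T(b)}$ and
\[
\phi_T=\prod_{b\in\lambda}\prod_{s=1}^{r(b)-1}(t^b_s-t^b_{s-1})^{-1},
\qquad
\omega_T=(2\pi\ii)^{-d}\,\Phi^m\phi_T\,dt .
\]
For distinct $z_1,\dots,z_N$ and small $\epsilon>0$, let $\Gamma_T$ be
the torus $|t^b_s-z_{T(b)}|=s\epsilon$, oriented as the product of
anticlockwise circles in the order of $dt$. The group $G$ of
permutations of the variables $t^b_s$ that preserve each level gives
the cycle
\[
\sigma_T=\sum_{g\in G}\sgn(g)\,g_*\Gamma_T .
\]

\begin{thm}[Felder--Veselov \cite{FV}]\label{t-main}
Let $m$ be a positive integer. The functions
\begin{equation}\label{sol}
\psi_T=\sum_{U\in\mathcal T(\lambda)}\psi_{T,U}\,v_U,\qquad
\psi_{T,U}=\int_{\sigma_T}\omega_U,\qquad T\in\mathcal T(\lambda),
\end{equation}
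form a basis of the space of $W^\lambda$-valued solutions of
\eqref{KZ}. Each $\psi_{T,U}$ is given by the iterated residue
\eqref{e-res} below and belongs to $\mathbb Z[z_1,\dots,z_N]$.
\end{thm}

The proof in \cite{FV} rests on two earlier theorems. The first, due to
Matsuo \cite{M}, says that the integrals solve the KZ equation and take
values in $W^\lambda$. The second \cite{O,FV03} says that all solutions
are polynomial and form an $S_N$-module isomorphic to $W^\lambda$.
These are combined with the action of $S_N$ on cycles and an asymptotic
evaluation of one integral.

Here neither theorem is used, and no action of $S_N$ on cycles or
solutions is needed. The only result we quote is the textbook
description of $W^\lambda$ in Proposition~\ref{p-SW}. A single
factorization of $\Phi$, formula \eqref{e-fact}, drives three steps.
Its logarithmic derivative gives the KZ equation by a telescoping sum.
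Its degree forces the values to lie in $W^\lambda$. Its limit at
$z_k=R^k$, $R\to\infty$, makes the matrix $(\psi_{T,U})$ triangular.
The equation itself then rules out poles.

Several ingredients have a history. Integrands built from chains of
variables go back to Matsuo \cite{M} and Schechtman and Varchenko
\cite{SV}; see also \cite{RSV}. Lemma~\ref{l-tails} is a special case
of the kind of identity that underlies their theorems, for which
Cherednik \cite{C} found another proof using Kac--Moody algebras. Terms
are grouped by the distribution of the variables among the points
$z_k$ in, for example, \cite[Theorem 3.1]{FMTV}. The exchange of tails
is borrowed from the theory of lattice paths \cite{GV}. Asymptotic
zones and leading terms are used for $\mathfrak{sl}_2$ by Varchenko
\cite{V95,V22}, and the diagonal entries in Lemma~\ref{l-limit} extend
to all standard tableaux the residue computation of
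\cite[Lemma 3.7]{FV}. The Casimir identity in Lemma~\ref{l-Casimir} is
classical, and so is the use of local exponents to bound poles, as in
\cite[Section 3]{O}. What this note adds is the telescoping proof, the
use of the degree in place of a separate proof of the highest weight
property, and the direct triangularity argument for all shapes.

\section{Schur--Weyl duality}\label{s-SW}

Let $V=\mathbb C^n$, with basis $e_1,\dots,e_n$. On $V^{\otimes N}$ the
group $S_N$ permutes the factors, and the matrix units
$E_{rs}\in\mathfrak{gl}(V)$ act by the Leibniz rule. For a numbering
$T$ let $r_k=r_k(T)$ be the row containing $k$, and put
\begin{equation}\label{e-eh}
e_T=e_{r_1}\otimes\dots\otimes e_{r_N},\qquad
h(T)=\sum_{k=1}^N k\,r_k .
\end{equation}
We call $e_T$ the \emph{tabloid} and $h(T)$ the \emph{height} of $T$.
Distinct standard tableaux have distinct tabloids. The tabloids span
the weight space $M\subset V^{\otimes N}$ of weight $\lambda$. We use
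the Hermitian form on $V^{\otimes N}$, linear in the first argument,
for which the tensor products of basis vectors are orthonormal. The
adjoint of $E_{rs}$ is then $E_{sr}$.

\begin{proposition}[see {\cite[Chapter 9]{GW}, \cite{Fulton}}]\label{p-SW}
The space
\[
W^\lambda=\{v\in M: E_{rs}v=0\ \text{for all}\ r<s\}
\]
is the irreducible $S_N$-module of shape $\lambda$. It has a basis of
polytabloids $p_T=\sum_{g}\sgn(g)\,e_{gT}$, $T\in\mathcal T(\lambda)$,
where $g\in S_N$ runs over the permutations preserving each column
of $T$.
\end{proposition}

A non-trivial column permutation strictly lowers the height of a
standard tableau, by the rearrangement inequality. So the integer
matrix $\langle p_T,e_U\rangle$, $T,U\in\mathcal T(\lambda)$, is
unitriangular when the tableaux are ordered by height. Hence
$W^\lambda$ has a unique basis $v_T$ with
$\langle v_T,e_U\rangle=\delta_{T,U}$, and this basis spans the same
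lattice as the $p_T$. Thus
\begin{equation}\label{e-coord}
v=\sum_{U\in\mathcal T(\lambda)}\langle v,e_U\rangle\,v_U
\qquad\text{for all } v\in W^\lambda .
\end{equation}

Membership in $W^\lambda$ can be tested by a single eigenvalue, namely
\[
\nu=\binom N2+\sum_{r}\binom{\lambda_r}2-d .
\]

\begin{lemma}\label{l-Casimir}
If $v\in M$ and $\sum_{i<j}(s_{ij}+1)v=\nu v$, then $v\in W^\lambda$.
\end{lemma}

\begin{proof}
For $r<s$, the operator $E_{sr}E_{rs}$ changes a factor $e_s$ of $e_T$
into $e_r$, and then a factor $e_r$ into $e_s$. The result is
$\lambda_se_T$ plus the sum of $s_{ij}e_T$ over the pairs of positions
occupied by $e_r$ and $e_s$. The transpositions of equal factors fix
$e_T$, and there are $\sum_r\binom{\lambda_r}2$ of them. Since
$\sum_{r<s}\lambda_s=d$, we obtain
\[
\sum_{i<j}(s_{ij}+1)=\nu+\sum_{r<s}E_{sr}E_{rs}\quad\text{on } M.
\]
The hypothesis therefore gives $\sum_{r<s}\|E_{rs}v\|^2=0$.
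\end{proof}

\noindent{\bf Remark.}
In the arXiv version of \cite{FV}, Proposition 2.2(ii) identifies the
basis dual to the standard tabloids with the polytabloids. The two
differ in general: for $T$ with rows $123$, $45$ and $U$ with rows
$135$, $24$ one has $\langle p_T,e_U\rangle=-1$. Formula \eqref{sol}
requires the dual basis. Indeed, suppose it also gives solutions with
$p_U$ in place of $v_U$. By Theorem~\ref{t-main}, the operator
$v_U\mapsto p_U$ then preserves the solution space, so it commutes with
the coefficients of \eqref{KZ} and hence with all $s_{ij}$. It is
scalar by Schur's lemma and unitriangular, so it is the identity. Thus
the version with polytabloids holds exactly when it coincides with
Theorem~\ref{t-main}.

\section{Integral representation of solutions}

\subsection{Chains}
A \emph{chain} of length $r$ is a sequence $(x_0,\dots,x_{r-1})$ with
$x_s\in X_s$. A \emph{system} $F$ is a partition of all the variables
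into chains $P_1,\dots,P_N$, where $P_k$ starts at $z_k$. Comparing the
sizes of the levels shows that exactly $\lambda_r$ of these chains have
length $r$. Let $r_k=r_k(F)$ be the length of $P_k$, and define
$e_F\in M$ and $h(F)$ by \eqref{e-eh}. Writing $x^-$ for the
predecessor of $x$ in its chain, put
\[
\phi_F=\prod_{x\notin X_0}\frac1{x-x^-},\qquad w=\sum_F\phi_F\,e_F .
\]
A numbering $T$ defines the system $F_T$ with chains
$(z_{T(b)},t^b_1,\dots,t^b_{r(b)-1})$. It has $\phi_{F_T}=\phi_T$ and
$e_{F_T}=e_T$.

Take any system $F$ and sort the factors of $\Phi$ by the chains that
contain their two variables. This gives
\begin{equation}\label{e-fact}
\Phi=\phi_F\prod_{i<j}\Phi(P_i,P_j),\qquad
\Phi(P,Q)=\prod_{s\ge0}\frac{(x_s-y_s)^2}{(x_{s+1}-y_s)(y_{s+1}-x_s)},
\end{equation}
where $P=(x_s)$, $Q=(y_s)$, and every difference involving a missing
variable is omitted. The degree of $\Phi(P,Q)$ is $2$ if the two
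lengths are equal and $1$ otherwise, while $\phi_F$ has degree $-d$.
Hence $\Phi$ is homogeneous of degree $\nu$.

Abbreviate $(2\pi\ii)^{-d}\int_{\Gamma_T}f\,dt$ to $\oint_Tf$, and set
\[
I_T(z)=\oint_T\Phi^m w\ \in M .
\]
An element $g\in G$ fixes $\Phi$ and multiplies $dt$ by $\sgn(g)$.
Moreover $G$ acts simply transitively on the systems with prescribed
lengths $r_1,\dots,r_N$, since such a system is a choice of bijections
$X_s\to\{k:r_k>s\}$ for $s\ge1$. Therefore
\begin{equation}\label{e-comp}
\psi_{T,U}=\sum_{F:\ e_F=e_U}\oint_T\Phi^m\phi_F
=\langle I_T,e_U\rangle .
\end{equation}

We are free to use radii $s\epsilon_k$ around $z_k$, for any
$\epsilon_k>0$ such that the discs $|t-z_k|\le n\epsilon_k$ are
disjoint. On such a torus no two variables coincide, and shrinking the
$\epsilon_k$ crosses no pole. Likewise the torus may be kept fixed when
$z$ varies slightly. So $I_T$ is holomorphic on the connected set where
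the $z_k$ are distinct, and can be differentiated under the integral
sign. Rescaling all variables shows that it is homogeneous of degree
$m\nu$.

\subsection{The KZ equation}
The derivative of $\log\Phi(P,Q)$ under a simultaneous translation of
all variables of $P$ is
\[
K(P,Q)=\sum_{s\ge0}\Bigl(\frac2{x_s-y_s}-\frac1{x_{s+1}-y_s}
-\frac1{x_s-y_{s+1}}\Bigr).
\]
In this subsection a summand that involves a missing variable is read
as zero.

\begin{lemma}\label{l-tails}
For $i\ne j$,
\[
\sum_FK(P_i,P_j)\,\phi_F\,e_F=\frac{s_{ij}+1}{z_i-z_j}\,w .
\]
\end{lemma}

\begin{proof}
For a system $F$ with $P_i=(x_s)$ and $P_j=(y_s)$ put
\[
a_s=\frac1{x_s-y_s},\qquad
B_s=a_s+a_{s+1}-\frac1{x_{s+1}-y_s}-\frac1{x_s-y_{s+1}} .
\]
Then $K(P_i,P_j)=a_0+\sum_{s\ge0}B_s$ and $a_0=1/(z_i-z_j)$.

Fix $s$. The quantities $a_s$, $a_{s+1}$, $B_s$ vanish unless both
$x_s$ and $y_s$ exist. On the systems in which they do, let
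$F\mapsto F'$ be the involution that exchanges the tails
$(x_{s+1},\dots)$ and $(y_{s+1},\dots)$, either of which may be empty.
It exchanges the lengths of the two chains, so
\[
e_{F'}=s_{ij}e_F,\qquad a_s(F')=a_s(F),\qquad a_{s+1}(F')=-a_{s+1}(F).
\]
We claim that
\begin{equation}\label{e-swap}
B_s(F)\,\phi_F=\bigl(a_s(F)+a_{s+1}(F)\bigr)\,\phi_{F'} .
\end{equation}
Write $x,y,x',y'$ for $x_s,y_s,x_{s+1},y_{s+1}$. If both tails are
non-empty, then after cancelling common factors \eqref{e-swap} reads
\[
\frac{\dfrac1{x-y}+\dfrac1{x'-y'}-\dfrac1{x'-y}-\dfrac1{x-y'}}
{(x'-x)(y'-y)}
=\frac{\dfrac1{x-y}+\dfrac1{x'-y'}}{(x'-y)(y'-x)} .
\]
This holds because
\begin{gather*}
(x-y)+(x'-y')=(x'-y)+(x-y'),\\
(x'-y)(x-y')-(x-y)(x'-y')=-(x'-x)(y'-y).
\end{gather*}
If $x'$ is missing, multiply the identity by $x'$ and let
$x'\to\infty$. Do the same for $y'$ if it is missing. This proves
\eqref{e-swap} in all cases.

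Multiply \eqref{e-swap} by $e_F$, sum over $F$, and use $F'$ as the
summation index on the right:
\[
\sum_FB_s(F)\,\phi_Fe_F
=s_{ij}\sum_F\bigl(a_s(F)-a_{s+1}(F)\bigr)\phi_Fe_F .
\]
Summed over $s\ge0$, the right side telescopes to $a_0\,s_{ij}w$.
Adding $a_0w$ gives the lemma.
\end{proof}

\begin{proposition}\label{p-KZ}
The function $I_T$ satisfies \eqref{KZ} and takes values in
$W^\lambda$. For $T\in\mathcal T(\lambda)$ it equals $\psi_T$.
\end{proposition}

\begin{proof}
A derivative with respect to an integration variable has zero integral
over $\Gamma_T$. So when differentiating $\oint_T\Phi^m\phi_F$ we may
replace $\partial_i$ by $\sum_{x\in P_i}\partial/\partial x$, where
$P_i$ is the $i$th chain of $F$. This operator annihilates $\phi_F$.
By \eqref{e-fact} and Lemma~\ref{l-tails},
\[
\partial_iI_T
=m\oint_T\Phi^m\sum_{j\ne i}\sum_FK(P_i,P_j)\,\phi_Fe_F
=m\sum_{j\ne i}\frac{s_{ij}+1}{z_i-z_j}\,I_T .
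\]
Euler's identity for homogeneous functions now gives
\[
m\nu I_T=\sum_iz_i\partial_iI_T=m\sum_{i<j}(s_{ij}+1)I_T ,
\]
so $I_T(z)\in W^\lambda$ by Lemma~\ref{l-Casimir}. The last assertion
follows from \eqref{e-coord} and \eqref{e-comp}.
\end{proof}

\subsection{Completeness}
We evaluate the matrix $(\psi_{T,U})$ at $z_k=R^k$ and let
$R\to+\infty$.

\begin{lemma}\label{l-limit}
For each $T\in\mathcal T(\lambda)$ there is an integer $A_T$ such that
the limits
\[
L_{T,U}=\lim_{R\to+\infty}R^{-A_T}\psi_{T,U}(R,R^2,\dots,R^N),
\qquad U\in\mathcal T(\lambda),
\]
exist and have the following properties:
\begin{enumerate}
\item[(i)] $L_{T,U}=0$ if $U\ne T$ and $h(U)\ge h(T)$;
\item[(ii)] $L_{T,T}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_k=(x_{k,0},\dots,x_{k,r_k-1})$ be the chains of $F_T$. For $R>3$
we may take $\epsilon_k=R^k/(2n)$. Substitute $x_{k,s}=R^ku_{k,s}$, so
that $u_{k,0}=1$. The torus becomes $|u_{k,s}-1|=s/(2n)$, which does
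not depend on $R$, and all limits below are uniform on it.

For $l<k$ we have $x_{k,s}-x_{l,s'}=R^k(u_{k,s}+o(1))$. So, up to a
sign and a power of $R$, the function $\Phi(P_k,P_l)$ tends to a
monomial in the $u_{k,s}$, $s\ge1$. By \eqref{e-fact}, the exponent of
$u_{k,s}$ is $1$ if $r_l=s+1$, is $-1$ if $r_l=s$, and is $0$
otherwise. Let $\mu^k_s$ be the number of entries smaller than $k$ in
row $s$ of $T$. Then, for a suitable $A_T$,
\[
R^{-A_T}\Phi^m\longrightarrow\pm\prod_{k=1}^N\prod_{s=1}^{r_k-1}
u_{k,s}^{\,m(\mu^k_{s+1}-\mu^k_s)}\,(u_{k,s}-u_{k,s-1})^{-m}.
\]

Now consider the term of \eqref{e-comp} indexed by a system $F$. Write
$k(x)=k$ for $x\in P_k$. In the new variables
\[
\phi_F\,dt=\prod_{x\notin X_0}\frac{R^{k(x)}}{x-x^-}\ du ,
\]
with predecessors taken in $F$. Each factor has a finite limit, and
this limit is zero if $k(x^-)>k(x)$. So $L_{T,U}$ exists, and $F$ can
contribute to it only if $k(x)$ is weakly increasing along every chain
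of $F$. In that case $k(x)\ge j$ on the $j$th chain of $F$. Summing
over all variables $x$, we get
\[
h(F)=\sum_jj\,r_j(F)\le\sum_xk(x)=h(T),
\]
with equality only for $F=F_T$. This proves (i) and shows that only
$F_T$ contributes to $L_{T,T}$.

Up to sign, that contribution is the product over $k$ of the integrals
\[
(2\pi\ii)^{1-r}\int\prod_{s=1}^{r-1}
u_s^{\,m(\mu_{s+1}-\mu_s)}(u_s-u_{s-1})^{-m-1}\,du_s ,
\]
where we have dropped the index $k$ from $r_k$, $\mu^k_s$, $u_{k,s}$.
The circle of $u_s$ encloses $u_{s-1}$ but not $0$. Integrate over
$u_{r-1},\dots,u_1$ in this order, using
\[
\res_{u=v}u^a(u-v)^{-m-1}=\binom am v^{a-m}.
\]
When $u_s$ is reached, its exponent is $a=m(\mu_r-\mu_s+s+1-r)$. Hence
\begin{equation}\label{e-diag}
L_{T,T}=\pm\prod_{k=1}^N\prod_{s=1}^{r_k-1}
\binom{m(\mu^k_{r_k}-\mu^k_s+s+1-r_k)}{m}.
\end{equation}
Since $T$ is standard, the entries above $k$ are smaller than $k$, and
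so $\mu^k_s>\mu^k_{r_k}$ for $s<r_k$. Every upper argument in
\eqref{e-diag} is therefore negative, and no factor vanishes.
\end{proof}

Order the standard tableaux by height. The matrix $(L_{T,U})$ is then
triangular with non-zero diagonal, so $\det(\psi_{T,U})$ is not
identically zero. Thus the $\psi_T$ are $\dim W^\lambda$ linearly
independent solutions, on any connected open set where the $z_k$ are
distinct. A solution of \eqref{KZ} on such a set is determined by its
value at one point, so they form a basis.

\subsection{Integrality}

\begin{proposition}\label{p-int}
For $T,U\in\mathcal T(\lambda)$,
\begin{equation}\label{e-res}
\psi_{T,U}=\prod_{b\in\lambda}\Bigl(
\res_{t^b_1=z_{T(b)}}\res_{t^b_2=t^b_1}\cdots
\res_{t^b_{r(b)-1}=t^b_{r(b)-2}}\Bigr)\
\Phi^m\!\!\sum_{F:\ e_F=e_U}\!\!\phi_F ,
\end{equation}
where the rightmost residue is taken first. This is a polynomial in
$z_1,\dots,z_N$ with integer coefficients.
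\end{proposition}

\begin{proof}
Call a function \emph{admissible} if it is an integer linear
combination of products of integer powers of differences $x-y$, where
$x$ and $y$ either lie in different chains of $F_T$ or are neighbours
in the same chain. The integrand of \eqref{e-comp} is admissible.

Let $x$ be the last remaining integration variable of a chain of $F_T$,
and let $y$ be its predecessor. The circle of $x$ encloses $y$ and no
variable of another chain. So integrating an admissible function over
$x$ amounts to taking its residue at $x=y$. For $v$ in another chain
and $a\in\mathbb Z$ we have
\[
(x-v)^a=\sum_{j\ge0}\binom aj(y-v)^{a-j}(x-y)^j ,
\]
which shows that the residue is an admissible function of the other
variables. Repeating this step proves \eqref{e-res} and shows that
$\psi_{T,U}=f/\prod_{i<j}(z_i-z_j)^q$ for some $q\ge0$ and
$f\in\mathbb Z[z_1,\dots,z_N]$.

Suppose that $\psi_T$ has a pole of order $p\ge1$ along $z_i=z_j$, and
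write $\psi_T=(z_i-z_j)^{-p}\chi$. At a generic point of this
hyperplane $\chi$ is regular and non-zero, and the most singular terms
of the $i$th equation \eqref{KZ} give
\[
-p\,\chi=m(s_{ij}+1)\chi .
\]
This is impossible, because $s_{ij}+1$ has no negative eigenvalue.
Hence the denominator divides $f$. Division by $z_i-z_j$, which is
monic in $z_i$, keeps the coefficients integral.
\end{proof}

Together, Proposition~\ref{p-KZ}, Lemma~\ref{l-limit} and
Proposition~\ref{p-int} prove Theorem~\ref{t-main}.

\medskip
\noindent{\bf Remark.}
As observed in \cite[Section 4]{FV}, Liouville's formula gives
\[
\det(\psi_{T,U})=C\prod_{i<j}(z_i-z_j)^{m\tr(s_{ij}+1)},
\]
with the trace taken on $W^\lambda$. The constant is not evaluated
there. Setting $z_k=R^k$ and comparing with Lemma~\ref{l-limit}, we
find $C=\pm\prod_TL_{T,T}$, with the factors given by \eqref{e-diag}.

\medskip
\noindent{\bf Example.}
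Take $\lambda=(2,1)$ and $m=1$. Let $T$ have rows $12$, $3$ and let $S$
have rows $13$, $2$, so that $h(T)=9$ and $h(S)=8$. With
$z_{ij}=z_i-z_j$, formula \eqref{e-res} gives
\[
\psi_T=z_{12}^2\bigl((z_{13}+z_{23})v_T-z_{13}v_S\bigr),\qquad
\psi_S=z_{13}^2\bigl(-z_{12}v_T+(z_{12}-z_{23})v_S\bigr).
\]
At $z_k=R^k$ we have $R^{-7}\psi_T\to-2v_T+v_S$ and
$R^{-9}\psi_S\to v_S$. The determinant is
$-2z_{12}^2z_{13}^2z_{23}^2$, in agreement with \eqref{e-diag}.

\end{document}
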